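\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ess}{\textnormal{ess}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Sharp $L_1$-estimates for eigenfunctions and for the heat
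content\\ of dominated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $-H$ generate a selfadjoint positive semigroup that is dominated by the
free heat semigroup on $\R^d$. For real eigenfunctions $\varphi$ with
eigenvalue $\lambda<t<\inf\sigma_\ess(H)$ we prove
$\|\varphi\|_1^2\le c_d(t-\lambda)^{-d/2}N_t(H)\|\varphi\|_2^2$, where $N_t(H)$
counts the eigenvalues up to $t$. This removes the logarithm from an estimate
of Vogt, and the dependence on $t$ and $\lambda$ is optimal. The best constant
is $3\sqrt3$ for $d=1$, and for large $d$ it agrees with the constant from
Weyl's law up to a factor $e^{o(d)}$. We also treat spectral subspaces and
eigenvalues in spectral gaps, and we show that the heat content at time $t$ is
at most $(4\pi t)^{d/2}$ times the heat trace at the same time.

\medskip\noindent
MSC 2020: 35P15, 35K08, 35J10, 47A10

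\smallskip\noindent
Keywords: eigenfunctions, $L_1$-estimates, best constants, Weyl's law,
heat content
\end{abstract}

\section{Introduction and main results}

Van den Berg, Hempel and Voigt \cite{bhv} discovered that the $L_1$-norm of a
Dirichlet eigenfunction can be controlled by counting eigenvalues, without
reference to the volume of the domain. Vogt \cite{vogt} strengthened their
estimate and extended it to a larger class of operators. Here we find the
optimal form of the estimate in that class.

Throughout, $\Omega\subseteq\R^d$ is measurable and $H$ is a selfadjoint
operator in $L_2(\Omega)$, bounded below, such that
\[
  0\le e^{-tH}f\le e^{t\Delta}f\qquad(t\ge0,\ 0\le f\in L_2(\Omega)).
\]
Functions on $\Omega$ are extended by zero to $\R^d$. The model case is
$H=-\Delta+V$ on an open set, with Dirichlet boundary conditions and a locally
integrable $V\ge0$. We put
\[
  N_t(H):=\dim\ran\ind_{(-\infty,t]}(H),\qquad W_d:=(2\pi)^d/\omega_d,
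\]
where $\omega_d$ is the volume of the unit ball. Weyl's law for the Dirichlet
Laplacian on a bounded open set then reads $W_d\,t^{-d/2}N_t(H)\to|\Omega|$ as
$t\to\infty$.

\begin{theorem}\label{main}
Let $c_d$ be the smallest constant such that, for every $H$ as above and every
real-valued eigenfunction $\varphi$ of $H$ with eigenvalue $\lambda$,
\begin{equation}\label{main-est}
  \|\varphi\|_1^2\le c_d\,(t-\lambda)^{-d/2}N_t(H)\|\varphi\|_2^2
  \qquad(\lambda<t<\inf\sigma_\ess(H)).
\end{equation}
Then $c_1=3\sqrt3$, and
\begin{equation}\label{cd}
  W_d\le c_d\le(4d+10)^{\sqrt{8d}+4}\,W_d\qquad(d\in\N).
\end{equation}
In particular, $c_d=\bigl(\frac{2\pi d}{e}\bigr)^{d/2}e^{O(\sqrt d\ln d)}$ as
$d\to\infty$.
\end{theorem}

\begin{remarks}\label{rem}
(a) The best earlier result known to us is \cite[Thm.~1.1]{vogt}. It has
\[
  35^{d+1}d^{d/2}\bigl(\ln\tfrac{3t}{t-\lambda}\bigr)^d
\]
in place of $c_d$. Theorem~\ref{main} removes the logarithm and replaces the
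base $35$ by the optimal base $\sqrt{2\pi/e}=1.52\ldots$ We do not determine
the exact value of $c_d$ for $d\ge2$.

(b) The lower bound $W_d$ persists if one prescribes the ratio
$\lambda/t\in(0,1)$; see step (v) of the proof. So $c_d$ cannot be replaced by
a function of $\lambda/t$ that is smaller than $W_d$ at even one point.

(c) For complex-valued $\varphi$, \eqref{main-est} holds with
$\frac{\pi^2}8c_d$. This follows from the identity
$|\varphi|=\frac14\int_0^{2\pi}|\Re(e^{is}\varphi)|\,ds$ and the
Cauchy--Schwarz inequality.

(d) The proofs in \cite{bhv,vogt} localise to cubes or balls, and lose a factor
that is exponential in $d$. We start instead from Kr\"oger's idea \cite{kr} of
averaging over plane waves. For its extensions to weighted Laplacians see
\cite{ehis,bmo}; the bounds of \cite{bmo} involve the supremum of the weight,
which here is $\varphi^2$. In order to reach $\|\varphi\|_1$ we give the plane
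waves an amplitude that solves a nonlinear variational problem.
\end{remarks}

The choice $t=(1+\varepsilon)\lambda$ yields the following sharpening of
\cite[Cor.~1.3]{vogt}.

\begin{corollary}
If $H$ has compact resolvent and $\varphi$ is a real-valued eigenfunction with
eigenvalue $\lambda$, then
\[
  \|\varphi\|_1^2\le c_d(\varepsilon\lambda)^{-d/2}
  N_{(1+\varepsilon)\lambda}(H)\|\varphi\|_2^2\qquad(\varepsilon>0).
\]
\end{corollary}

The upper bound in \eqref{cd} is designed for large $d$. Our second result
provides a constant that is smaller than that of \cite{vogt} in every
dimension. It also covers complex linear combinations of eigenfunctions, and
eigenvalues above $\inf\sigma_\ess(H)$.

\begin{theorem}\label{ext}
\textup{(a)} Let $\lambda<t<\inf\sigma_\ess(H)$. Then
\[
  \|u\|_1^2\le14\cdot11^dd^{d/2}(t-\lambda)^{-d/2}N_t(H)\|u\|_2^2
  \qquad\bigl(u\in\ran\ind_{(-\infty,\lambda]}(H)\bigr).
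\]

\textup{(b)} Let $\varphi$ be an eigenfunction with eigenvalue $\lambda$, let
$\delta>0$, and suppose that
$n:=\dim\ran\ind_{(\lambda-\delta,\lambda+\delta)}(H)$ is finite. Then, with
$C_d$ depending only on $d$,
\[
  \|\varphi\|_1^2\le C_d(\lambda+\delta)^{d/2}\delta^{-d}\,n\,\|\varphi\|_2^2.
\]
\end{theorem}

Part (b) applies to discrete eigenvalues in gaps of the essential spectrum.
Estimates for this case were asked for in \cite[Sec.~4]{bhv}.

Our last result concerns the heat content $Q_H(t):=\iint p_t(x,y)\,dx\,dy$ and
the heat trace $Z_H(t):=\tr e^{-tH}$. Here $p_t\ge0$ is the integral kernel of
$e^{-tH}$, which exists by \cite[Thm.~1.5]{vogt}.

\begin{theorem}\label{heat}
For all $t>0$ one has $Q_H(t)\le(4\pi t)^{d/2}Z_H(t)$.
\end{theorem}

\begin{remark}
The constant is optimal: for the Dirichlet Laplacian on a cube both sides tend
to $|\Omega|$ as $t\to0$. The earlier bound \cite[Thm.~1.7]{vogt} is
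$Q_H(t)\le c_{\varepsilon,d}\lambda_1^{-d/2}Z_H(\frac t{2+\varepsilon})^2$,
with $\lambda_1=\inf\sigma(H)$. If $Z_H(t_0)<\infty$, it gives $Q_H(t)<\infty$
for $t>2t_0$, whereas Theorem~\ref{heat} gives this for $t\ge t_0$.
\end{remark}

Section~\ref{sec-form} collects what we need about the form of $H$.
Theorems~\ref{ext} and~\ref{heat} are proved in Section~\ref{sec-weight}.
Section~\ref{sec-waves} contains the two inequalities on which the upper bound
in \eqref{cd} rests, and Section~\ref{sec-proof} the proof of
Theorem~\ref{main}.

\section{The form of a dominated semigroup}\label{sec-form}

Let $\tau$ be the closed form of $H$; it is real since the semigroup is
positive. Scalar products are linear in the first argument. We use the
following facts from \cite[Sec.~2, Lemmas 2.1--2.3]{vogt}. The domain $D(\tau)$
is contained in $H^1(\R^d)$ and is invariant under multiplication by
$W^1_\infty(\R^d)$. The form
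$\tau_0(u,v):=\tau(u,v)-\sca{\nabla u}{\nabla v}$ is non-negative, and
$\tau_0(\chi u,v)=\tau_0(u,\chi v)$ for real-valued $\chi\in W^1_\infty(\R^d)$.
For such $\chi$ the product rule therefore gives
\begin{equation}\label{ims}
  \tau(\chi u)=\Re\tau(u,\chi^2u)+\int|\nabla\chi|^2|u|^2\qquad(u\in D(\tau)).
\end{equation}
Moreover, by \cite[Lemma~2.4]{vogt}, if $H\varphi=\lambda\varphi$ and
$\chi\in C_c^\infty(\R^d)$, then $\chi\varphi\in D(H)$ and
\begin{equation}\label{comm}
  (H-\lambda)(\chi\varphi)=-2\nabla\chi\cdot\nabla\varphi-(\Delta\chi)\varphi.
\end{equation}

\begin{lemma}\label{trial}
Let $\varphi$ be a real-valued eigenfunction with eigenvalue
$\lambda<t<\inf\sigma_\ess(H)$, and let $N:=N_t(H)$.

\textup{(a)} For complex-valued $U\in W^1_\infty(\R^d)$ one has
$(\tau-\lambda)(U\varphi)=\int|\nabla U|^2\varphi^2$.

\textup{(b)} Let $(U_j)$ be a sequence in $W^1_\infty(\R^d)$ such that the
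functions $U_j\varphi$ are pairwise orthogonal and
$m_j:=\|U_j\varphi\|_2^2>0$ is non-increasing in $j$. Then
\[
  (t-\lambda)\sum_{j>N}m_j\le\sum_{j\ge1}\int|\nabla U_j|^2\varphi^2.
\]
\end{lemma}

\begin{proof}
(a) Apply \eqref{ims} to the real and imaginary parts of $U$ and add.

(b) Put $q_j:=(\tau-\lambda)(U_j\varphi)/m_j$. On the span of
$U_1\varphi,\dots,U_n\varphi$ the form $\tau-\lambda$ is non-negative by (a).
By the min-max principle at most $N$ of its eigenvalues on this space are less
than $t-\lambda$. Taking the trace we get
$\sum_{j\le n}q_j\ge(t-\lambda)(n-N)_+$ for all $n$. Summation by parts yields
$\sum_{j\le n}m_jq_j\ge(t-\lambda)\sum_{N<j\le n}m_j$.
\end{proof}

\section{Weighted estimates and localisation}\label{sec-weight}

For Theorem~\ref{ext}(a) we combine an Agmon type estimate (cf.\ \cite{ag})
with the following consequence of \cite[Lemmas 4.1 and 4.2]{vogt}. For $r>0$
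and $\inf\sigma(H)<t<\inf\sigma_\ess(H)$ there is a set $F\subseteq\R^d$ such
that, with $G:=\{x;\ \dist(x,F)>r\}$,
\begin{align}
  |\{x;\ \dist(x,F)<s\}|&\le\omega_d(2r+s)^dN_t(H)&&(s>0),\label{small}\\
  \tau(u)&\ge\Bigl(t-\frac{(d+1)(d+2)}{2r^2}\Bigr)\|u\|_2^2
  &&(u\in D(\tau)\cap H_0^1(G)).\label{large}
\end{align}

\begin{proof}[Proof of Theorem~\ref{ext}\textup{(a)}]
We may assume that $P:=\ind_{(-\infty,\lambda]}(H)\ne0$. Define $r,\kappa>0$ by
\[
  (t-\lambda)r^2=\tfrac12(d+1)(d+2)+\tfrac29d^2,\qquad\kappa=\tfrac d{3r}.
\]
The constant in \eqref{large} is then $\lambda+2\kappa^2$; in particular
$F\ne\varnothing$. Let $D:=(\dist(\cdot,F)-r)_+$ and
$\chi:=\sinh(\kappa\min\{D,n\})$, where $n\in\N$. Then $\chi=0$ outside $G$ and
$|\nabla\chi|^2\le\kappa^2(1+\chi^2)$.

Let $m$ be the largest eigenvalue of $P\chi^2P$ on the finite-dimensional space
$\ran P$, with normalised eigenvector $g$. Then $\|\chi g\|_2^2=m$ and
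\[
  \tau(g,\chi^2g)=\sca{Hg}{P\chi^2g}=m\sca{Hg}{g}\le\lambda m.
\]
As $\chi g\in H_0^1(G)$, \eqref{large} and \eqref{ims} give
$(\lambda+2\kappa^2)m\le\lambda m+\kappa^2(1+m)$, that is, $m\le1$. Letting
$n\to\infty$ we obtain $\|\cosh(\kappa D)u\|_2^2\le2\|u\|_2^2$ for all
$u\in\ran P$.

By \eqref{small}, the set $\{\kappa D<s\}$ has measure at most
$\omega_d(3r+s/\kappa)^dN_t(H)\le\omega_d(3r)^de^sN_t(H)$. Since
$\int_0^\infty e^s(-\sech^2)'(s)\,ds=2+\frac\pi2$, it follows that
\[
  \|u\|_1^2\le2\|u\|_2^2\int\sech^2(\kappa D)
  \le(4+\pi)\,\omega_d(3r)^dN_t(H)\|u\|_2^2.
\]
Finally, $(t-\lambda)(3r)^2\le\frac{13}2(d+\frac65)^2$ and
$\omega_d\le\pi^{-1/2}(2\pi e/d)^{d/2}$. The assertion follows because
$13\pi e\le11^2$ and $(4+\pi)\pi^{-1/2}e^{6/5}\le14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}\textup{(b)}]
Fix real-valued $\chi\in C_c^\infty((-1,1)^d)$ and
$\tilde\chi\in C_c^\infty((-\frac32,\frac32)^d)$, equal to $1$ on
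$[-\frac12,\frac12]^d$ and $[-1,1]^d$, respectively. For $r>0$ and $j\in\Z^d$
put $\chi_j:=\chi(\cdot/r-j)$ and $\tilde\chi_j:=\tilde\chi(\cdot/r-j)$. Let
$a_j$ be the $L_2$-norm of $\varphi$ on the cube $r(j+[-\frac12,\frac12)^d)$,
and let $(Ra)_j:=3^{-d}\sum_{|i-j|_\infty\le1}a_i$. By \eqref{ims},
\[
  \|\nabla(\tilde\chi_j\varphi)\|_2^2\le\tau(\tilde\chi_j\varphi)
  =\lambda\|\tilde\chi_j\varphi\|_2^2+\|\varphi\nabla\tilde\chi_j\|_2^2.
\]
Thus \eqref{comm} shows, with $C\ge1$ depending only on $d$, that
\[
  \|(H-\lambda)(\chi_j\varphi)\|_2\le C\bigl(\sqrt\lambda\,r^{-1}+r^{-2}\bigr)(Ra)_j.
\]
We take $r:=4C\sqrt{\lambda+\delta}/\delta$, so that the right hand side is at
most $\frac\delta2(Ra)_j$.

Let $I$ be the set of all $j$ with
$\|(H-\lambda)(\chi_j\varphi)\|_2<\delta\|\chi_j\varphi\|_2$. If $j$ runs
through the elements of $I$ in one coset of $2\Z^d$, then the $\chi_j\varphi$
have disjoint supports, and so do the $(H-\lambda)(\chi_j\varphi)$. Hence
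$\|(H-\lambda)u\|_2<\delta\|u\|_2$ for all $u\ne0$ in the span of these
$\chi_j\varphi$, and by the spectral theorem this span has dimension at most
$n$. Therefore $\#I\le2^dn$.

For $j\notin I$ we have $a_j\le\|\chi_j\varphi\|_2\le\frac12(Ra)_j$, so
$a\le\ind_Ia+\frac12Ra$. Since $R$ is a positive contraction on $\ell_\infty$
and on $\ell_1$, iteration gives $a\le\sum_{k\ge0}2^{-k}R^k(\ind_Ia)$ and
\[
  \|\varphi\|_1\le r^{d/2}\|a\|_{\ell_1}\le2r^{d/2}\|\ind_Ia\|_{\ell_1}
  \le2r^{d/2}(2^dn)^{1/2}\|\varphi\|_2.\qedhere
\]
\end{proof}

Theorem~\ref{heat} rests on a Hilbert--Schmidt version of Davies' method of
exponential weights \cite{dav}; compare the operator norm bound in
\cite[Prop.~3.1]{vogt}. We obtain it by following the evolution of
$n$-dimensional volumes, a device familiar from the theory of Lyapunov
exponents.

\begin{proposition}\label{hs}
For all $s>0$ and $\xi\in\R^d$,
\[
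  \iint p_s(x,y)^2e^{2\xi\cdot(x-y)}\,dx\,dy\le e^{2s|\xi|^2}Z_H(2s).
\]
\end{proposition}

\begin{proof}
We may assume that $H$ has compact resolvent, with eigenvalues
$\lambda_1\le\lambda_2\le\dots$ Let $\psi(x):=\max\{-k,\min\{\xi\cdot x,k\}\}$,
where $k\in\N$. The operators $S(s):=e^\psi e^{-sH}e^{-\psi}$ are injective,
and compact for $s>0$. For orthonormal $g_1,\dots,g_n$ let $\Gamma(s)>0$ be the
Gram determinant of $S(s)g_1,\dots,S(s)g_n$. Then $\Gamma$ is continuous on
$[0,\infty)$, differentiable on $(0,\infty)$, and $\Gamma(0)=1$. If
$y_1,\dots,y_n$ is an orthonormal basis of the span of the $S(s)g_i$, then
\begin{align*}
  (\ln\Gamma)'(s)&=-2\sum_{i\le n}\Re\tau(e^{-\psi}y_i,e^\psi y_i)\\
  &=-2\sum_{i\le n}\Bigl(\tau(y_i)-\int|\nabla\psi|^2|y_i|^2\Bigr)
  \le2\sum_{i\le n}(|\xi|^2-\lambda_i),
\end{align*}
by \eqref{ims} with $\chi=e^\psi$, $u=e^{-\psi}y_i$, and the min-max principle.
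Integrate, and maximise over $g_1,\dots,g_n$. For the eigenvalues
$\nu_1\ge\nu_2\ge\dots$ of $S(s)^*S(s)$ this gives
\[
  \sum_{i\le n}\ln\nu_i\le\sum_{i\le n}2s(|\xi|^2-\lambda_i)\qquad(n\in\N).
\]
Weak majorisation is preserved by increasing convex functions
\cite[Sec.~II.3]{bh}, so $\sum_i\nu_i\le e^{2s|\xi|^2}Z_H(2s)$. The left hand
side equals $\iint p_s(x,y)^2e^{2\psi(x)-2\psi(y)}\,dx\,dy$, and Fatou's lemma
for $k\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heat}]
Let $s:=t/2$. Integrating the estimate of Proposition~\ref{hs} against
$(4s/\pi)^{d/2}e^{-4s|\xi|^2}d\xi$ we find
$\iint p_s(x,y)^2e^{|x-y|^2/(4s)}\,dx\,dy\le2^{d/2}Z_H(t)$. The semigroup law
and the Cauchy--Schwarz inequality now give
\begin{align*}
  Q_H(t)=\int\Bigl(\int p_s(x,y)\,dy\Bigr)^2dx
  &\le(4\pi s)^{d/2}\iint p_s(x,y)^2e^{|x-y|^2/(4s)}\,dy\,dx\\
  &\le(4\pi t)^{d/2}Z_H(t).\qedhere
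\end{align*}
\end{proof}

\section{Averages over plane waves}\label{sec-waves}

The operator $H$ plays no role in this section. Consider the probability density
\[
  w(\xi):=w_0(1-|\xi|^2)_+^2\quad(\xi\in\R^d),\qquad
  w_0:=\frac{(d+2)(d+4)}{8\omega_d}.
\]
It is the density of the first $d$ coordinates of a uniformly distributed point
on the unit sphere of $\R^{d+6}$. The Laplacian of this sphere has spectral gap
$d+5$. Hence, for $C^1$-functions $F$ with values in a Hilbert space,
\begin{equation}\label{poinc}
  \int\|F\|^2w-\Bigl\|\int Fw\Bigr\|^2
  \le\frac1{d+5}\sum_{l=1}^d\int\|\partial_lF\|^2w.
\end{equation}

Let $K:=L_2(w\,d\xi)$. The functions $e_x(\xi):=e^{-ix\cdot\xi}$ are unit
vectors in $K$, and we put $Eh(x):=\sca h{e_x}_K$ for $h\in K$, $x\in\R^d$.
Then $Eh$ is real analytic and belongs to $W^1_\infty(\R^d)$. Let $M_\xi$
denote multiplication by $e^{i\xi\cdot x}$ in $L_2(\R^d)$. For real-valued
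$f\in L_2(\R^d)$ let $f_\xi:=M_\xi f$, and define $T_f\colon K\to L_2(\R^d)$ by
$T_fh:=f\,Eh$. Then $T_f^*u(\xi)=\sca u{f_\xi}$. With the notation
$u\otimes u:=\sca\cdot uu$,
\[
  A_f:=T_f^*T_f=\int f(x)^2\,e_x\otimes e_x\,dx,\qquad
  B_f:=T_fT_f^*=\int w(\xi)\,f_\xi\otimes f_\xi\,d\xi.
\]
Both operators have trace $\|f\|_2^2$, and Plancherel's theorem shows that
\begin{equation}\label{norm}
  \|A_f\|=\|T_f^*\|^2\le(2\pi)^dw_0\|f\|_\infty^2.
\end{equation}

Now fix $f\ne0$ and write $B:=B_f$. By analyticity $T_f$ is injective. So $K$
has an orthonormal basis $(h_j)$ with $A_fh_j=b_jh_j$ and
$b_1\ge b_2\ge\dots>0$. The functions $u_j:=b_j^{-1/2}f\,Eh_j$ form an
orthonormal basis of $(\ker B)^\perp$, with $Bu_j=b_ju_j$ and
$T_f^*u_j=b_j^{1/2}h_j$. Both of the following lemmas exploit the identity
\begin{equation}\label{shift}
  B^\zeta:=M_{-\zeta}BM_\zeta=\int w(\xi+\zeta)\,f_\xi\otimes f_\xi\,d\xi
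  \qquad(\zeta\in\R^d).
\end{equation}

\begin{lemma}\label{moments}
Let $\beta_1\ge\beta_2\ge\dots\ge0$, and put $Y:=\nabla w/w$ on the open unit
ball. Then
\begin{align}
  \sum_j\beta_jb_j\int|\xi|^2|h_j|^2w&\le\frac d{d+2}\sum_j\beta_jb_j,
  \label{mom1}\\
  \sum_j\beta_jb_j\int|Y|^2|h_j|^2w&\le4d(d+2)\sum_j\beta_jb_j.\label{mom2}
\end{align}
\end{lemma}

\begin{proof}
By monotone convergence and linearity it suffices to treat the case that
$\beta_j=1$ for $j\le n$ and $\beta_j=0$ for $j>n$. The function
$\rho(\xi):=\sum_{j\le n}|\sca{u_j}{f_\xi}|^2$ is bounded and continuous on
$\R^d$, and equals $\sum_{j\le n}b_j|h_j|^2$ on the unit ball. Since $B^\zeta$
is unitarily equivalent to $B$, Ky Fan's maximum principle gives
\[
  \int\rho(\xi)w(\xi+\zeta)\,d\xi=\sum_{j\le n}\sca{B^\zeta u_j}{u_j}
  \le\sum_{j\le n}b_j=\int\rho w.
\]
The left hand side is a $C^2$-function of $\zeta$ because $w\in W^2_1(\R^d)$,
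and it is maximal at $0$. Thus $\int\rho\,\Delta w\le0$.

Let $I_k:=w_0\int_{|\xi|<1}\rho(\xi)(1-|\xi|^2)^k\,d\xi$. On the unit ball
$\Delta w=w_0\bigl(8|\xi|^2-4d(1-|\xi|^2)\bigr)$, so we have shown that
$2(I_0-I_1)\le dI_1$. With the Cauchy--Schwarz inequality we infer
\[
  \frac2{d+2}\le\frac{I_1}{I_0}\le\frac{I_2}{I_1}\le\frac{I_3}{I_2}.
\]
Hence $\int\rho|\xi|^2w=I_2-I_3\le\frac d{d+2}I_2$ and
$\int\rho|Y|^2w=16(I_0-I_1)\le8dI_1\le4d(d+2)I_2$. As $I_2=\sum_{j\le n}b_j$,
these are the asserted estimates.
\end{proof}

Next we introduce a cut-off function that rises slowly from $0$ to $1$ on a
logarithmic scale. Let
\[
  \alpha:=\frac1{d+2},\qquad\eta:=\frac1{\sqrt{8d}},\qquad
  q(y):=\alpha\sinh^2\frac{\eta y}2.
\]
Note that $(q')^2=\eta^2q(q+\alpha)$ is convex, and that $q(\ln\Lambda)=1$ for
\begin{equation}\label{Lambda}
  \Lambda:=\bigl(\sqrt{d+2}+\sqrt{d+3}\bigr)^{2/\eta}\le(4d+10)^{\sqrt{8d}}.
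\end{equation}
Given $\mu>0$, let $\theta:=0$ on $[0,\mu]$, $\theta(b):=q(\ln\frac b\mu)$ for
$\mu\le b\le\Lambda\mu$, and $\theta:=1$ on $[\Lambda\mu,\infty)$. Put
$\Theta:=\eta^2\theta(\theta+\alpha)$. For $b>b'>0$ we claim that
\begin{equation}\label{divided}
  \frac{b+b'}2\,bb'\Bigl(\frac{\theta(b)-\theta(b')}{b-b'}\Bigr)^2
  \le\frac{b+b'}2\cdot\frac{\Theta(b)+\Theta(b')}2
  \le\frac{b\Theta(b)+b'\Theta(b')}2.
\end{equation}
Indeed, $\theta(b)=q(y)$ and $\theta(b')=q(y')$ for some $y,y'$ with
$0\le y-y'\le\ln\frac b{b'}\le(b-b')/\sqrt{bb'}$. By convexity of $(q')^2$,
\[
  (q(y)-q(y'))^2\le(y-y')\int_{y'}^y(q')^2
  \le(y-y')^2\,\frac{\Theta(b)+\Theta(b')}2.
\]
This proves the first inequality. The second holds because $\Theta$ is
non-decreasing.

We write $\theta_j:=\theta(b_j)$; only finitely many of these numbers are
non-zero. Let
\[
  v_f(x):=\sca{\theta(A_f)e_x}{e_x}_K=\sum_j\theta_j|Eh_j(x)|^2\qquad(x\in\R^d).
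\]
The Cauchy--Schwarz inequality gives $\|v_ff\|_2^2\le\sum_jb_j\theta_j^2$. The
slow variation of $\theta$ allows us to nearly reverse this inequality.

\begin{lemma}\label{reverse}
One has $\sum_jb_j\theta_j^2\le2\|v_ff\|_2^2+\alpha\sum_jb_j\theta_j$.
\end{lemma}

\begin{proof}
We apply \eqref{poinc} to $F(\xi):=M_{-\xi}\theta(B)f_\xi\in L_2(\R^d)$. For
$|\xi|<1$ we have
$\theta(B)f_\xi=\sum_j\theta_jb_j^{1/2}\,\overline{h_j(\xi)}\,u_j
=f\sum_j\theta_j\overline{h_j(\xi)}\,Eh_j$, and so
\[
  \int\|F\|_2^2\,w=\sum_jb_j\theta_j^2,\qquad\int Fw=v_ff.
\]

To differentiate $F$, extend $(u_j)$ by an orthonormal basis of $\ker B$.
Let $\mathcal D$ be the map that multiplies each matrix entry of an operator in
this eigenbasis by $\theta[b,b']$, where $b,b'$ are the two corresponding
eigenvalues, $\theta[b,b']:=\frac{\theta(b)-\theta(b')}{b-b'}$ for $b\ne b'$,
and $\theta[b,b]:=0$. Since $\theta$ is Lipschitz continuous, $\mathcal D$ is
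bounded on the Hilbert--Schmidt operators. Comparing matrix entries we see that
\[
  \theta(B)M_\zeta-M_\zeta\theta(B)=\mathcal D(BM_\zeta-M_\zeta B)
  =\mathcal D\bigl(M_\zeta(B^\zeta-B)\bigr),
\]
and hence
$F(\xi+\zeta)-F(\xi)=M_{-\xi-\zeta}\mathcal D\bigl(M_\zeta(B^\zeta-B)\bigr)f_\xi$.
As $w\in C_c^1(\R^d)$, \eqref{shift} shows that $\zeta\mapsto B^\zeta$ is
differentiable at $0$ in Hilbert--Schmidt norm, with partial derivatives
$C_l:=\int\partial_lw(\xi)\,f_\xi\otimes f_\xi\,d\xi$. By the strong continuity
of $(M_\zeta)$, the function $F$ is therefore $C^1$, with
$\partial_lF(\xi)=M_{-\xi}\mathcal D(C_l)f_\xi$.

The selfadjoint operator $C_l$ vanishes on $\ker B=\ker T_f^*$, and
$\sca{C_lu_k}{u_j}=\sqrt{b_jb_k}\,\sca{Y_lh_k}{h_j}_K$. Here $Y_lh_k\in K$
since $h_k$ and $|Y|^2w$ are bounded. Consequently,
\[
  \int\|\partial_lF\|_2^2\,w=\sum_kb_k\|\mathcal D(C_l)u_k\|_2^2
  =\sum_{j,k}b_jb_k^2\,\theta[b_j,b_k]^2\,|\sca{Y_lh_k}{h_j}_K|^2.
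\]
We symmetrise in $j,k$ and use \eqref{divided} and Parseval's identity. This
bounds the last sum by $\sum_k\Theta(b_k)b_k\|Y_lh_k\|_K^2$. Now \eqref{poinc}
and \eqref{mom2}, with $\beta_k=\Theta(b_k)$, imply
\[
  \sum_jb_j\theta_j^2-\|v_ff\|_2^2
  \le\frac{4d(d+2)}{d+5}\sum_jb_j\Theta(b_j)
  \le\frac12\sum_jb_j\theta_j(\theta_j+\alpha),
\]
and the assertion follows by rearranging.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

We keep the notation of Section~\ref{sec-waves} and put
$\Psi(b):=\int_0^b\theta$. This function is convex, non-negative and
non-decreasing, and it vanishes on $[0,\mu]$. The next lemma selects the
amplitude $f$.

\begin{lemma}\label{var}
Let $0\ne\varphi\in L_2(\R^d;\R)$ and $\delta>0$. Then the functional
\[
  J(f):=2\sca\varphi f-\delta\|f\|_2^2-\tr\Psi(A_f)\qquad(f\in L_2(\R^d;\R))
\]
has a maximiser $f$, and $\varphi=(v_f+\delta)f$. In particular, $f\ne0$.
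\end{lemma}

\begin{proof}
By Jensen's inequality, $\tr\Psi(A_f)$ is the supremum of
\[
  \sum_j\Psi\bigl(\sca{A_fk_j}{k_j}_K\bigr)=\sum_j\Psi\bigl(\|f\,Ek_j\|_2^2\bigr)
\]
over all finite orthonormal systems $(k_j)$ in $K$. Hence $J$ is weakly upper
semicontinuous. Since $J(f)\to-\infty$ as $\|f\|_2\to\infty$, a maximiser $f$
exists.

Let $g\in L_2(\R^d;\R)$. We take for $(k_j)$ the eigenvectors of $A_g$ with
eigenvalues greater than $\mu$, and use
$\Psi(b')\ge\Psi(b)+\theta(b)(b'-b)$. This gives
\[
  \tr\Psi(A_g)-\tr\Psi(A_f)\le\tr\bigl(\theta(A_g)(A_g-A_f)\bigr)
  =\int(g^2-f^2)v_g.
\]
For $g=f+su$, with $s>0$ and $u\in L_2(\R^d;\R)$, we conclude that
\[
  0\ge\frac{J(g)-J(f)}s\ge2\sca\varphi u-\int(2fu+su^2)(v_g+\delta).
\]
As $s\to0$ we have $A_g\to A_f$ in norm and thus $v_g\to v_f$ uniformly. So
$\sca{\varphi-(v_f+\delta)f}u\le0$ for all $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
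Steps (i)--(iv) prove the upper bound in \eqref{cd}, step (v) proves the lower
bound, and step (vi) determines $c_1$.

(i) Let $\varphi,\lambda,t$ be as in \eqref{main-est}, with $\|\varphi\|_2=1$,
and let $N:=N_t(H)$. The class of operators and the inequality are invariant
under dilations, so we may assume $t-\lambda=1$. We choose
$\mu:=8/(\Lambda N)$. Let $0<\delta<1$, let $f$ be as in Lemma~\ref{var}, and
put
\[
  v:=v_f+\delta,\qquad\beta_j:=\theta_j+\delta,\qquad
  \Phi_j:=\beta_j^{1/2}Eh_j,\qquad U_j:=\Phi_j/v.
\]
Then $U_j\in W^1_\infty(\R^d)$. Since $\varphi=vf$, the functions
$U_j\varphi=(\beta_jb_j)^{1/2}u_j$ are pairwise orthogonal, and their squared
norms $m_j:=\beta_jb_j$ are non-increasing. Parseval's identity gives
$\sum_j|Eh_j(x)|^2=\|e_x\|_K^2=1$. Hence $\sum_j|\Phi_j|^2=v$ and
\begin{equation}\label{S}
  S:=\sum_jm_j=\int vf^2=\sca\varphi f<\infty.
\end{equation}

(ii) We show that the first $N$ terms carry a fixed fraction of $S$. The map
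$x\mapsto(\Phi_j(x))_j\in\ell_2$ is $C^1$, because $x\mapsto e_x\in K$ is.
Thus $2\Re\sum_j\overline{\Phi_j}\nabla\Phi_j=\nabla v$, and
\[
  \sum_j|\nabla U_j|^2
  =\frac{\sum_j|\nabla\Phi_j|^2}{v^2}-\frac{|\nabla v|^2}{v^3}
   +\frac{|\nabla v|^2}{v^4}\sum_j|\Phi_j|^2
  =\frac{\sum_j|\nabla\Phi_j|^2}{v^2}.
\]
Owing to this cancellation no estimate of $\nabla v$ is needed. With
$\partial_lEh_j=iE(\xi_lh_j)$ we obtain
\[
  \sum_j\int|\nabla U_j|^2\varphi^2
  =\sum_{l,j}\beta_j\|T_f(\xi_lh_j)\|_2^2
  =\sum_{l,j,k}\beta_jb_k|\sca{\xi_lh_j}{h_k}_K|^2.
\]
We symmetrise in $j,k$, use $\beta_jb_k+\beta_kb_j\le\beta_jb_j+\beta_kb_k$, and
then apply \eqref{mom1}:
\[
  \sum_j\int|\nabla U_j|^2\varphi^2\le\sum_j\beta_jb_j\int|\xi|^2|h_j|^2w
  \le\frac d{d+2}\,S=(1-2\alpha)S.
\]
Lemma~\ref{trial}(b) now yields
\begin{equation}\label{top}
  2\alpha S\le\sum_{j\le N}m_j.
\end{equation}

(iii) Next we bound $S$ from above. If $b_j\ge\Lambda\mu$, then $\theta_j=1$.
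Otherwise we use $\theta_j\le\theta_j^2+\frac14$. In both cases
\[
  m_j\le(1+\delta)b_j\theta_j^2+(\tfrac14+\delta)\Lambda\mu.
\]
Since $|v_ff|\le|\varphi|$, Lemma~\ref{reverse} gives
$\sum_jb_j\theta_j^2\le2+\alpha S$. Inserting both estimates in \eqref{top} and
recalling $\Lambda\mu N=8$, we find
$2\alpha S\le(1+\delta)(2+\alpha S)+2+8\delta$, that is,
\begin{equation}\label{S-up}
  S\le(d+2)\,\frac{4+10\delta}{1-\delta}.
\end{equation}

(iv) Let $a:=\bigl(\mu/((2\pi)^dw_0)\bigr)^{1/2}$ and
$g:=a\ind_{B(0,R)}\sgn\varphi$, where $R>0$. Then $\|A_g\|\le\mu$ by
\eqref{norm}, so $\Psi(A_g)=0$. From the maximality of $f$ and \eqref{S} we get
\[
  2a\int_{B(0,R)}|\varphi|-\delta\|g\|_2^2=J(g)\le J(f)\le2S.
\]
We use \eqref{S-up}, let $\delta\to0$ and then $R\to\infty$. This shows
$a\|\varphi\|_1\le4(d+2)$, or
\[
  \|\varphi\|_1^2\le2(d+2)^2(2\pi)^dw_0\Lambda N
  =\tfrac14(d+2)^3(d+4)\,\Lambda W_dN.
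\]
In view of \eqref{Lambda}, the upper bound in \eqref{cd} follows.

(v) Let $\ell>\pi$ and $I:=(\frac\pi2,\ell-\frac\pi2)$. On $(0,\ell)$ the
function $\psi(s):=\sin\min\{s,\frac\pi2,\ell-s\}$ solves
$-\psi''+\ind_I\psi=\psi$. Let $H:=-\Delta+\sum_l\ind_I(x_l)$ on $(0,\ell)^d$,
with Dirichlet boundary conditions. Then $\varphi(x):=\prod_l\psi(x_l)$ is an
eigenfunction with eigenvalue $d$. As $0\le\varphi\le1$, we have
$\|\varphi\|_1^2/\|\varphi\|_2^2\ge\|\varphi\|_1\ge(\ell-\pi)^d$. Dropping the
potential we see that
\[
  N_t(H)\le\#\{k\in\N^d;\ \pi^2|k|^2\le\ell^2t\}\le\ell^dt^{d/2}/W_d.
\]
Hence $c_d\ge(1-\frac\pi\ell)^d(1-\frac dt)^{d/2}W_d$ for $t>d$, and we let
$\ell,t\to\infty$. Adding a non-negative constant to $H$, $\lambda$ and $t$
changes neither side of \eqref{main-est}. For large $t$ this produces any
prescribed ratio $\lambda/t\in(0,1)$, which proves Remark~\ref{rem}(b). The
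asymptotic formula for $c_d$ follows from \eqref{cd},
$W_d=(4\pi)^{d/2}\Gamma(\frac d2+1)$ and Stirling's formula.

(vi) Let $d=1$, $\|\varphi\|_2=1$ and $N:=N_t(H)$. This time we scale so that
$t-\lambda=3$. We construct a trial function by the argument used in \cite{pi}
for the Hobby--Rice theorem. Fix $L>0$. For a unit vector $z\in\R^{N+1}$ put
$x_0:=-L$ and $x_i:=x_{i-1}+2Lz_i^2$ for $1\le i\le N+1$, so that $x_{N+1}=L$.
Let $D:=\dist(\cdot,\{x_0,\dots,x_{N+1}\})$ and
\[
  U_z:=\sum_{i=1}^{N+1}\sgn(z_i)\ind_{(x_{i-1},x_i)}\sinh D\in W^1_\infty(\R).
\]
The map $z\mapsto U_z\in L_\infty(\R)$ is odd and continuous, and
$\ran\ind_{(-\infty,t]}(H)$ has a basis of $N$ real-valued functions. By the
Borsuk--Ulam theorem there is a $z$ for which $U_z\varphi$ is orthogonal to
this space. Lemma~\ref{trial}(a) then gives
\[
  3\int_{-L}^L\varphi^2\sinh^2D\le\int_{-L}^L\varphi^2\cosh^2D,
  \qquad\text{hence}\qquad\int_{-L}^L\varphi^2\cosh^2D\le\frac32.
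\]
Now $\sech^2D\le\sum_{i=0}^{N+1}\sech^2(\cdot-x_i)$ and $\int_\R\sech^2=2$.
For $0<R<L$ the Cauchy--Schwarz inequality therefore yields
\[
  \Bigl(\int_{-R}^R|\varphi|\Bigr)^2\le\frac32\bigl(2N+4R\sech^2(L-R)\bigr).
\]
Letting $L\to\infty$ and then $R\to\infty$ we obtain
$\|\varphi\|_1^2\le3N=3\sqrt3\,(t-\lambda)^{-1/2}N$. Thus $c_1\le3\sqrt3$.

For the converse take the P\"oschl--Teller operator
$H=-\frac{d^2}{dx^2}+6\tanh^2x$ on $\R$, with $\inf\sigma_\ess(H)=6$. The
functions $\varphi=\sech^2$ and $\varphi\sinh$ are eigenfunctions with
eigenvalues $2$ and $5$. They have no zero and one zero, respectively, so
$N_t(H)=1$ for $2<t<5$. Since $\|\varphi\|_1^2/\|\varphi\|_2^2=4/\frac43=3$,
letting $t\uparrow5$ in \eqref{main-est} gives $c_1\ge3\sqrt3$.
\end{proof}

\end{document}
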